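\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\begin{document}

\title{\bf On a question by Laptev and Weidl}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}: We find the sharp constant in the critical Lieb-Thirring inequality for $(-d^2/dx^2)^s-V$ for all $s$ in an interval $1/2<s<s_0$. It is the constant of a single delta potential. This answers a question of Laptev and Weidl for these powers, although the monotonicity on which the case $s=1$ rests is false for them. We also show that the answer is negative for every $s>1$, in every dimension. The range $s_0\le s<1$ remains open.

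\section{Introduction}

This paper concerns the sharp constant in the Lieb-Thirring inequality for powers of the Laplacian at the smallest admissible exponent. Let $s>d/2$ and $0\le V\in L^1(\R^d)$, and let $E_j$ be the negative eigenvalues of $(-\Delta)^s-V$. We write $L_{s,d}$ for the best constant in
\begin{equation}\label{LT}
\sum_j|E_j|^{1-\frac d{2s}}\le L_{s,d}\int_{\R^d}V\,dx\ .
\end{equation}
If only the lowest eigenvalue is kept, the extreme case is a delta potential, and the best constant is \cite{NW}
$$
L^0_{s,d}=\frac1{(2\pi)^d}\int_{\R^d}\frac{dp}{1+|p|^{2s}}\ .
$$
For $s=d=1$ the inequality is due to Weidl \cite{W}, and Hundertmark, Lieb and Thomas \cite{HLT} showed that $L_{1,1}=L^0_{1,1}=1/2$. Laptev and Weidl \cite[Section 2.8]{LW} asked whether $L_{s,d}=L^0_{s,d}$ for other powers. F\"orster and \"Ostensson \cite{FO} showed that this fails for $d=1$ and integers $s\ge2$. For $d=1$ and $1/2<s<1$, Frank \cite{F} proved \eqref{LT} with a non-sharp constant. To our knowledge, the value of $L_{s,d}$ has not been found for any $s\ne1$. Our main result is the following.

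\begin{thm}\label{main}
There is $s_0>1/2$ such that for $1/2<s<s_0$ and all $0\le V\in L^1(\R)$ the negative eigenvalues of $(-d^2/dx^2)^s-V$ satisfy
$$
\sum_j|E_j|^{1-\frac1{2s}}\le\frac1{2s\sin(\pi/2s)}\int_\R V\,dx\ .
$$
The constant is sharp, that is, $L_{s,1}=L^0_{s,1}$.
\end{thm}

The proof for $s=1$ uses that the sums of the largest eigenvalues of the normalized Birman-Schwinger operator are monotone in the energy. Hundertmark, Laptev and Weidl \cite{HLW} explained this by writing the operator at one energy as an average of unitary conjugates of the operator at another. For general $s$ such a representation requires the probability density $c\,(1+|p|^{2s})^{-1}$ to be self-decomposable. Wang and Yin \cite{WY} have recently shown that this is false for all $1/2<s<1$.

Our second result extends the counterexample in \cite{FO}. It settles the question in all dimensions $d\ge2$.

\begin{thm}\label{counter}
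If $s>\max\{1,d/2\}$, then $L_{s,d}>L^0_{s,d}$.
\end{thm}

\noindent
{\it Remark.} We do not compute $s_0$, and we do not decide the case $d=1$, $s_0\le s<1$. There we only obtain the bound \eqref{bessel} below, which is asymptotically sharp as $s\uparrow1$. For $s=d=1$ the sharp constants at the exponents between $1/2$ and $3/2$ were recently found in \cite{RS,O}. The result closest in spirit to Theorem \ref{main} is that of Frank and Ivanisvili \cite{FI}, who determined the sharp constant for $-\Delta-V$ on $\R^2$ at small exponents.

\medskip
To prove Theorem \ref{main} we write the deficit in the inequality as an integral over all energies and split it into a gain and a loss. The loss carries a coefficient that is smaller than any power of $2s-1$. We then show that, after integration over the energy, the rest of the loss is bounded by the gain times a power of $(2s-1)^{-1}$.

\section{The proof of the sharp inequality.}

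Put $\alpha=2s$, $b=\alpha-1$, $\beta=2+2\alpha$ and $\la x\ra=1+|x|$. We assume that $b$ is smaller than a suitable absolute constant. The letters $c,C$ denote positive absolute constants, and
$$
X\lesssim Y\quad\text{means}\quad X\le Cb^{-C}\,Y\ .
$$
The energy is parametrized by $t\in\R$, and we always write $\kappa=e^t$ and $z=e^{bt}$. For a self-adjoint operator $X$ of finite rank let
$$
\Phi(X)=\Tr(X-z)_+\ .
$$
This function is monotone, convex and unitarily invariant. In particular, it does not increase under pinching, i.e., when the off-diagonal blocks in an orthogonal decomposition are deleted.

Rotating the contour, we write the Green function for $x\ne0$ as
$$
G(x)=\int_\R\frac{e^{ipx}}{1+|p|^\alpha}\frac{dp}{2\pi}=\frac1\pi\int_0^\infty e^{-u|x|}w(u)\,du\ ,\qquad
w(u)=\frac{u^\alpha\sin\frac{\pi\alpha}2}{1+2u^\alpha\cos\frac{\pi\alpha}2+u^{2\alpha}}\ .
$$
The number $A=G(0)=L^0_{s,1}=(\alpha\sin\frac\pi\alpha)^{-1}$ is comparable to $1/b$. Set $g=G/A$ and $\psi=-xg'/g\ge0$, with $\psi(0)=0$. Since $w$ is comparable to $\min\{u^\alpha,u^{-\alpha}\}$,
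\begin{equation}\label{g}
1-g\le C|x|^b\ ,\qquad g+|xg'|\le C\la x\ra^{-1-\alpha}\ ,\qquad g\ge cb\,\la x\ra^{-1-\alpha}\ .
\end{equation}

\bigskip
\noindent
{\it The deficit:}
For a finite measure $\mu$ and an even function $f$ let $K^f$ be the operator on $L^2(\mu)$ with kernel $f(\kappa(x-y))$. We abbreviate $K=K^g$. If $\widehat f>0$ and $f(0)=1$, we also use the Hilbert space with norm $\|u\|_f^2=(2\pi)^{-1}\int|\widehat u|^2/\widehat f$. There the functions $e_x=f(\cdot-\kappa x)$ are unit vectors with $\la e_x,u\ra=u(\kappa x)$, and $K^f$ has the same non-zero eigenvalues as
$$
T^f(\mu)=\int|e_x\ra\la e_x|\,d\mu(x)\ .
$$
Note that $\|u\|_g\lesssim\|u\|_{H^1}$.

Let $N(t)$ be the number of eigenvalues of $K$ greater than $z$, and let $P$ be the corresponding spectral projection. For $d\mu=AV\,dx$ the Birman-Schwinger principle says that $N(t)$ is the number of $E_j<-\kappa^\alpha$. Hence the inequality of Theorem \ref{main} reads
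\begin{equation}\label{goal}
\int_\R bz\,N(t)\,dt\le\mu(\R)\ .
\end{equation}
The map $x\mapsto e_x$ is continuous, so $T^g(\mu)$ is norm continuous under weak convergence of finite measures. By Fatou's lemma the left side of \eqref{goal} is lower semicontinuous in $\mu$. A point mass gives equality in \eqref{goal}, so the constant cannot be improved. Moreover, {\it we may assume that $\mu$ has finite support}.

The matrix $K/z$ is then strictly decreasing in $t$, so $z$ is an eigenvalue of $K$ only for finitely many $t$. For all other $t$ we have $\frac d{dt}\Phi(K)=-\Tr(PK^{g\psi})-bzN$. Since $\Phi(K)$ tends to $\mu(\R)$ as $t\to-\infty$ and vanishes for large $t$,
\begin{equation}\label{deficit}
\mu(\R)-\int_\R bz\,N(t)\,dt=\int_\R\Tr(PK^{g\psi})\,dt\ .
\end{equation}
By the variational principle, every self-adjoint $X$ satisfies
\begin{equation}\label{sub}
\Tr P(K-X)\ge\Phi(K)-\Phi(X)\ .
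\end{equation}
Following \cite{HLW}, we take $X=e^{\pm iq\kappa x}Ke^{\mp iq\kappa x}$ and obtain
\begin{equation}\label{cos}
\Tr(PK^{g\chi})\ge0\qquad\text{for}\quad\chi(x)=1-\cos qx\ ,\quad q\in\R\ .
\end{equation}

\medskip
\noindent
{\it Remark.} As in \cite{FO}, one can enlarge the Green function so that \eqref{cos} applies directly. For $1/2<s<1$ we have $(1+|p|^{2s})^{-1}\le(1+p^2)^{-s}$. For the larger symbol, $\psi(x)=|x|\mathrm K_{s-3/2}(|x|)/\mathrm K_{s-1/2}(|x|)$ with modified Bessel functions $\mathrm K_\nu$. By Grosswald's formula \cite{G} this is a positive mixture of the functions
\begin{equation}\label{laplace}
\frac{x^2}{x^2+y^2}=\int_\R(1-\cos qx)\,\frac y2e^{-y|q|}\,dq\ ,\qquad y>0\ .
\end{equation}
Thus \eqref{deficit} and \eqref{cos} give
\begin{equation}\label{bessel}
L_{s,1}\le\frac{\Gamma(s-1/2)}{2\sqrt\pi\,\Gamma(s)}\ ,\qquad 1/2<s<1\ .
\end{equation}

\bigskip
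\noindent
{\it Splitting into gain and loss:}
Define
$$
\theta=e^{-1/\sqrt b}\ ,\qquad\varphi(x)=1-e^{-\theta^2x^2}\ ,\qquad\psi_0(x)=\int_0^1\min\{1,|x|/\ell\}\,\ell^{b-1}d\ell\ .
$$

\begin{lm}\label{kernel}
For suitable $c,C$ there is an integrable function $n_*\ge0$ such that
$$
\psi(x)=cb^2\psi_0(x)-C\theta\varphi(x)+\int_\R(1-\cos qx)\,n_*(q)\,dq\ .
$$
\end{lm}

\begin{proof}
For $x>0$ let $M_j=\int_0^\infty(ux)^je^{-ux}w(u)\,du$. Then $\psi=M_1/M_0$ and
$$
-x^2\psi''=\frac{2M_2-M_3}{M_0}+\frac{3M_1M_2-2M_1^2}{M_0^2}-\frac{2M_1^3}{M_0^3}\ .
$$
This expression is jointly continuous in $x>0$ and $b\ge0$.

Put $\sigma=\sin\frac{\pi\alpha}2$ and let $x\le1/2$. Since $|w-\sigma u^{-\alpha}|\le C\min\{u^{-\alpha},u^{-2}\}$, we have $M_j=\sigma\Gamma(j-b)x^b+O(x^{1/2})$ for $j=1,2,3$. Moreover,
$$
cx^b\log(1/x)\le M_0\le C\min\{1/b,\log(1/x)\}\ .
$$
So $\eta=\sigma x^b/M_0$ satisfies $c\max\{bx^b,x^{1/8}\}\le\eta\le C/\log(1/x)$, and
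$$
-x^2\psi''=\eta\big(b\,\Gamma(2-b)+O(x^{1/4})\big)+\eta^2\big(1+O(b+x^{1/4}+\eta)\big)\ .
$$
Hence there is an absolute constant $x_0>0$ such that
\begin{equation}\label{small}
c\,(b^2x^{b-2}+x^{-7/4})\le-\psi''(x)\le Cx^{b-2}\ ,\qquad0<x\le x_0\ .
\end{equation}
Next, $w(u)=\sigma u^\alpha(1-2u^\alpha\cos\frac{\pi\alpha}2)+O(u^{3\alpha})$. Thus $G$ is a constant multiple of $x^{-1-\alpha}(1+ax^{-\alpha}+\rho(x))$, where $|a|\le Cb$ and $|x^k\rho^{(k)}|\le Cx^{-2\alpha}$ for $k\le3$. Therefore $\psi'(\infty)=0$ and
\begin{equation}\label{large}
|\psi''(x)|\le C\,(bx^{-2-\alpha}+x^{-4})\ ,\qquad x\ge x_0\ .
\end{equation}

For $b>0$ these bounds give $\psi(x)=-\int_0^\infty\psi''(y)\min\{|x|,y\}\,dy$. Taking the Fourier transform of the tent function, we find
$$
\psi(x)=\int_\R(1-\cos qx)\,n(q)\,dq\ ,\qquad n(q)=-\frac1{\pi q^2}\int_0^\infty\psi''(y)(1-\cos qy)\,dy\ ,
$$
with $n\in L^1$. We claim that
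\begin{equation}\label{n}
n(q)\ge-C\quad\text{for all }q\ ,\qquad n(q)\ge cb^2\la q\ra^{-1-b}\quad\text{for }|q|\ge\theta\ .
\end{equation}
This proves the lemma. Indeed, the corresponding density for $\psi_0$ is at most $C\la q\ra^{-1-b}$, and the one for $\theta\varphi$ is $(4\pi)^{-1/2}e^{-q^2/4\theta^2}$.

The first bound in \eqref{n} follows from \eqref{small}, \eqref{large} and $b\int_1^\infty y^{-\alpha}dy=1$. For large $|q|$ we use \eqref{small} on $[1/|q|,2/|q|]$ and get $q^2n(q)\ge c(b^2|q|^{1-b}+|q|^{3/4})-C$. This gives the second bound for $|q|\ge q_0$, with an absolute $q_0$.

Finally, let $\theta\le|q|\le q_0$, and let $n_0$ be defined by the formula for $n$ with $b=0$. By \eqref{large}, the region $y\ge Y\ge1$ contributes at most $C(\sqrt b+1/Y)$ to $|n|$ and to $|n_0|$. On $(0,Y)$ we apply dominated convergence to $y^2\psi''$. It follows that $\sup_{\theta\le|q|\le q_0}|n-n_0|\to0$ as $b\to0$. So it suffices to bound $n_0$ from below for $|q|\le q_0$.

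For $b=0$ we have $\pi G(x)=S(x^2)$ with $S(\zeta)=\int_0^\infty ue^{-u}(\zeta+u^2)^{-1}du$. In terms of the exponential integrals, the phase $\omega(y)=-\pi^{-1}\arg S(-y^2+i0)\in(0,1)$ satisfies
$$
\pi\cot\pi\omega(y)=e^{2y}\mathrm E_1(y)-\mathrm{Ei}(y)\ .
$$
The right side tends to $+\infty$ as $y\downarrow0$, and its derivative $2e^{2y}(\mathrm E_1(y)-e^{-y}/y)$ is negative. So $\omega$ increases strictly from $0$. The exponential representation of the Stieltjes function $S$ gives $-S'/S=\int(\zeta+y^2)^{-1}d\omega(y)$, that is, $\psi(x)=2\int x^2(x^2+y^2)^{-1}d\omega(y)$. By \eqref{laplace}, $n_0(q)=\int ye^{-y|q|}d\omega(y)\ge c$ for $|q|\le q_0$.
\end{proof}

To make use of $\psi_0$ we take a random dyadic grid, as in \cite{NTV}. Its intervals have lengths $\ell_n=2^{n+U}$, $n\in\Z$, with $U$ uniform on $[0,1]$, and each level is uniformly shifted. Two points $x,y$ are separated at level $n$ with conditional probability $\min\{1,|x-y|/\ell_n\}$. So, if $K_n$ is the pinching of $K$ to the intervals of length $\ell_n$, then
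$$
K^{g\psi_0}=\log2\ \ \mathbb E\sum_{\kappa\ell_n\le1}(\kappa\ell_n)^b\,(K-K_n)\ .
$$
We define the gain by
$$
\E=\int_\R\sum_{\kappa\ell_n\le1}(\kappa\ell_n)^b\,\big(\Phi(K)-\Phi(K_n)\big)\,dt\ge0
$$
and {\it fix a grid for which $\E$ does not exceed its mean}.

From now on let $f=g\,(1+b^2\varphi)$. This function is positive and satisfies the first two bounds in \eqref{g}. Since $\widehat g(p-q)\le C\la q\ra^2\widehat g(p)$, we also have
\begin{equation}\label{fg}
|\widehat f-\widehat g|\le Cb^2\,\widehat g\ .
\end{equation}
We define the loss by
$$
\B(\mu)=\int_\R\big(\Phi(K^f)-\Phi(K^g)\big)\,dt\ .
$$
By Lemma \ref{kernel}, \eqref{cos}, and \eqref{sub} with $X=K_n$ and $X=K^f$, the deficit \eqref{deficit} is at least
$$
cb^2\E-C\theta b^{-2}\B(\mu)\ .
$$
As $\theta$ tends to zero faster than any power of $b$, Theorem \ref{main} follows once we prove
\begin{equation}\label{key}
\B(\mu)\lesssim\E\ .
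\end{equation}

\medskip
\noindent
{\it Remark.} Frank and Ivanisvili \cite[Section 3]{FI} also integrate the derivative of the trace of a positive part, and extract a gain by splitting off part of the averaging measure. Their kernel $\mathrm K_0$ does have the monotonicity property, so the term $\B$ has no counterpart there.

\bigskip
\noindent
{\it Treating the removal of mass:}
The loss is Lipschitz continuous in total variation.

\begin{lm}\label{lip}
If $0\le\nu\le\mu$, then $|\B(\mu)-\B(\nu)|\lesssim(\mu-\nu)(\R)$.
\end{lm}

\begin{proof}
Let $\mu_\tau=\nu+\tau(\mu-\nu)$ for $0<\tau<1$. Let $\Pi$ be the spectral projection of $T=T^f(\mu_\tau)$ onto $(z,\infty)$, and put $\pi^f(y)=\|\Pi e_y\|_f^2$. The convex function $\tau\mapsto\Phi(T)$ has derivative $\int\pi^f\,d(\mu-\nu)$ almost everywhere, and the same holds for $g$. It therefore suffices to show that $\int_\R|\pi^f(y)-\pi^g(y)|\,dt\lesssim1$ for fixed $y$ and $\tau$. Choose $r>0$ with
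$$
\mu_\tau((y-r,y+r))\le r^{-b}\le\mu_\tau([y-r,y+r])\ .
$$

Let $\kappa r\le1$, and let $\bar e$ be the $\mu_\tau$-average of $e_x$ over $[y-r,y+r]$. Then $T\ge r^{-b}|\bar e\ra\la\bar e|$. Since $T\le z$ on the range of $1-\Pi$, we get $\|(1-\Pi)\bar e\|_f^2\le(\kappa r)^b$. Also $\|e_y-\bar e\|_f^2\le C(\kappa r)^b$ by \eqref{g}. Hence $1-\pi^f(y)\le C(\kappa r)^b$.

Let $\kappa r>1$. Put $u=\chi e_y$, where the piecewise linear function $\chi$ equals $1$ within distance $\kappa r/2$ of $\kappa y$ and vanishes from distance $\kappa r$ on. Then $z\|\Pi u\|_f^2\le\la u,Tu\ra\le r^{-b}$, and $\|e_y-u\|_f^2\lesssim\|e_y-u\|^2_{H^1}\le C/(\kappa r)$. Hence $\pi^f(y)\lesssim(\kappa r)^{-b}$.

The same bounds hold for $\pi^g$. Thus $|\pi^f-\pi^g|\lesssim\min\{(\kappa r)^b,(\kappa r)^{-b}\}$, and the integral of this minimum over $t$ is $2/b$.
\end{proof}

\bigskip
\noindent
{\it Treating separated point masses:}
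For $x\in\R$, $r>0$ and $F\subset\R$ put
$$
Q(x,r,F)=\sum_J\la\dist(x,J)/r\ra^{-\beta}\ ,
$$
where $J$ runs over the intervals $[jr,(j+1)r)$, $j\in\Z$, that meet $F$. This quantity is monotone and subadditive in $F$. It changes by a bounded factor if $r$ does, or if $x$ and the points of $F$ are moved by at most $r$.

\begin{lm}\label{dilute}
There is a number $R$ with $100\le R\lesssim1$ and the following property. Let $\mu=\sum_iv_i\delta_{x_i}$ and $r_i=v_i^{-1/b}$, and assume that $|x_i-x_j|\ge R\max\{r_i,r_j\}$ for $i\ne j$. Then, with $F_i=\{x_j:\ j\ne i,\ v_j\ge v_i\}$,
$$
\int_\R\Big(\Phi(K^f)-\sum_i(v_i-z)_+\Big)\,dt\lesssim\sum_iv_i\,Q(x_i,r_i,F_i)\ .
$$
\end{lm}

\begin{proof}
Put $t_i=-\log r_i$ and let $k\le t\le k+1$ with $k\in\Z$. Let $H$ be the set of indices with $t_i>k+2$ and let $\Lambda$ be its complement. We first show that
\begin{equation}\label{heavy}
K_{HH}\ge e^{b/2}z\ .
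\end{equation}
Let $\mathbf g=(g(\kappa(x_i-x_j)))_{i,j\in H}$ and $h_\kappa[u]=A\la u,((-\Delta)^s+\kappa^\alpha)u\ra$. The form $h_\kappa$ has the reproducing kernel $g(\kappa(x-y))/z$, so
\begin{equation}\label{interp}
z\,\la a,\mathbf g^{-1}a\ra=\min\{h_\kappa[u]:\ u(x_i)=a_i\ \text{for }i\in H\}\ .
\end{equation}
Put $\kappa_i=e^{t_i-1}\ge\kappa$. Let $\phi_i$ be the function $g(\kappa_i(\cdot-x_i))$, cut off linearly between the distances $Rr_i/8$ and $Rr_i/4$ from $x_i$. By \eqref{g},
$$
h_\kappa[\phi_i]\le h_{\kappa_i}[\phi_i]\le e^{-b}v_i\,\big(1+C/(bR)\big)\ .
$$
The $\phi_i$ have disjoint supports, and the off-diagonal kernel of $(-\Delta)^s$ is $O(|x-y|^{-1-\alpha})$. Since the intervals $[x_j-r_j,x_j+r_j]$ are disjoint, we find
$$
\sum_{j\ne i}|h_\kappa[\phi_i,\phi_j]|\le CA\sum_{j\ne i}\frac{r_ir_j}{|x_i-x_j|^{1+\alpha}}\le CA\,r_i\int_{Rr_i/2}^\infty\frac{dy}{y^{1+\alpha}}\le\frac{Cv_i}{bR}\ .
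$$
Take $R=Cb^{-2}$ with $C$ large. Then the trial function $\sum a_i\phi_i$ in \eqref{interp} gives $z\mathbf g^{-1}\le e^{-b/2}\diag(v_i)$, which is \eqref{heavy}.

Let $X=K^f-z$. By \eqref{fg} and \eqref{heavy}, $X_{HH}\ge\frac b4K_{HH}>0$. So $X$ is bounded from below by its Schur complement $X_{\Lambda\Lambda}-X_{\Lambda H}X_{HH}^{-1}X_{H\Lambda}$, extended by zero. Using $\Tr X_+=\Tr X+\Tr X_-$ we obtain
\begin{equation}\label{schur}
\Phi(K^f)-\sum_i(v_i-z)_+\le\Big[\Phi(K^f_{\Lambda\Lambda})-\sum_{i\in\Lambda}(v_i-z)_+\Big]+\Tr X_{\Lambda H}X_{HH}^{-1}X_{H\Lambda}\ .
\end{equation}
The last trace is at most $\frac4b\sum_{i\in\Lambda}v_i\la a^i,\mathbf g^{-1}a^i\ra$, where $a^i_j=f(\kappa(x_j-x_i))$. We estimate it by \eqref{interp} with
$$
u(y)=f(\kappa(y-x_i))\,\big(1-\kappa\dist(y,\{x_j\}_{j\in H})\big)_+\ .
$$
On the support of $u$ we have $\kappa|y-x_i|\ge1$, and $\{x_j\}_{j\in H}\subset F_i$. So by \eqref{g} the trace is
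\begin{equation}\label{window}
\lesssim\sum_{i\in\Lambda}v_i\,Q(x_i,e^{-k},F_i)\ .
\end{equation}

For the bracket in \eqref{schur} we need the integration over $t$. Write $K^f_{\Lambda\Lambda}=D+Y(t)$ with $D=\diag(v_i)$. On self-adjoint matrices $Y$ with zero diagonal, the function $\Psi_z(Y)=\Phi(D+Y)-\Phi(D)$ is convex and non-negative, vanishes at $Y=0$, and satisfies
$$
\int_\R\Psi_z(Y)\,dz=\tfrac12\Tr\big((D+Y)^2-D^2\big)=\tfrac12\Tr Y^2\ .
$$
Since $Y(t)=Y(k)+\int_k^tY'(\tau)\,d\tau$, convexity gives
$$
\Psi_z(Y(t))\le\tfrac12\Psi_z(2Y(k))+\tfrac12\int_k^{k+1}\Psi_z(2Y'(\tau))\,d\tau\ .
$$
The right side depends on $t$ only through $z$, and $dt=dz/(bz)$. By \eqref{g}, the integral of the bracket over $[k,k+1]$ is therefore
$$
\lesssim e^{-bk}\sum_{i\ne j\in\Lambda}v_iv_j\la e^k(x_i-x_j)\ra^{-\beta}\ .
$$
For indices in $\Lambda$ the masses are at most $2e^{bk}$ and the points are more than $e^{-k}$ apart. So this expression is also bounded by \eqref{window}.

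It remains to sum \eqref{window} over $k$. The index $i$ occurs only for $k\ge t_i-2$. For such $k$ an interval of length $r_i$ meets at most $Ce^kr_i$ of the intervals $[je^{-k},(j+1)e^{-k})$. As $\dist(x_i,F_i)\ge100\,r_i$, it follows that
$$
Q(x_i,e^{-k},F_i)\le C(e^kr_i)^{1-\beta}Q(x_i,r_i,F_i)\ ,
$$
and the sum over $k$ is a convergent geometric series.
\end{proof}

\bigskip
\noindent
{\it Treating close masses:}
We return to a general $\mu$ of finite support and bound $\E$ from below. For an interval $I$ let $m_I=\mu(I)$, and let $K_I$ be the restriction of $K$ to $I$. If $m_I>0$, let $\lambda_I$ be the largest eigenvalue of $K_I$ and $u_I>0$ its normalized eigenfunction.

We call $I$ {\it narrow} at $t$ if $m_I>0$ and $z|I|^b\le2b^2$. Then $\kappa|I|\le1$, and by \eqref{g} the kernel of $K_I$ lies between $e^{-b/2}$ and $1$. Consequently $e^{-b/2}m_I\le\lambda_I\le m_I$ and $u_I\ge e^{-b/2}m_I^{-1/2}$. For narrow $I,J$ the numbers $\Gamma_{IJ}=\la u_I,Ku_J\ra$ therefore satisfy
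\begin{equation}\label{gamma}
cb\le\frac{\Gamma_{IJ}}{\sqrt{m_Im_J}}\,\la\kappa\dist(I,J)\ra^{1+\alpha}\le C\ .
\end{equation}
Let $\mathcal P$ be a partition into intervals and $K_{\mathcal P}$ the corresponding pinching of $K$. If $\Gamma$ is the matrix formed from any family of narrow intervals of $\mathcal P$, then
\begin{equation}\label{compress}
\Phi(K)-\Phi(K_{\mathcal P})\ge\Phi(\Gamma)-\sum_I(\lambda_I-z)_+\ .
\end{equation}
To see this, pinch $K$ to the span of the $u_I$ and its complement, and then pinch the second block by $\mathcal P$. The result agrees with $K_{\mathcal P}$ on the complement.

\begin{lm}\label{straddle}
Let $\mathcal I,\mathcal J$ be disjoint families of narrow intervals of $\mathcal P$ with $\lambda_I\le z$ on $\mathcal I$ and $\lambda_J\ge z$ on $\mathcal J$. Assume that every interval of length $1/\kappa$ meets at most ten members of $\mathcal J$. Then
$$
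\Phi(K)-\Phi(K_{\mathcal P})\gtrsim\sum_{I\in\mathcal I}\sum_{J\in\mathcal J}m_I\,\la\kappa\dist(I,J)\ra^{-\beta}\ .
$$
\end{lm}

\begin{proof}
The matrix $\Gamma$ formed from $\mathcal I\cup\mathcal J$ is positive definite. It dominates $\Gamma_{\cdot\mathcal J}\Gamma_{\mathcal{JJ}}^{-1}\Gamma_{\mathcal J\cdot}$, which has rank $\#\mathcal J$. Hence
$$
\Phi(\Gamma)\ge\sum_{J\in\mathcal J}(\lambda_J-z)+\Tr\Gamma_{\mathcal{IJ}}\Gamma_{\mathcal{JJ}}^{-1}\Gamma_{\mathcal{JI}}\ .
$$
By \eqref{gamma} and Schur's test, $\Gamma_{\mathcal{JJ}}\le C\diag(m_J)$. Now use \eqref{compress} and the lower bound in \eqref{gamma}.
\end{proof}

A {\it well} is a maximal interval $I$ of our grid with $0<m_I|I|^b\le b^2$. This is a dyadic version of the partition used by Weidl \cite{W}. The wells are disjoint and cover the support of $\mu$. We denote the centre of a well by $x_I$ and put $r_I=e^{-t_I}=m_I^{-1/b}\ge|I|$.

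A well is {\it visible} if $m_I|I|^b>b^2/16$. A visible well $I$ is {\it isolated} if there is no other visible well $J$ with $m_J\ge m_I$ and $|x_I-x_J|\le2Rr_I$. For isolated $I$ let $F_I$ be the set of centres of the other isolated wells with $m_J\ge m_I$.

\begin{lm}\label{gain}
We have
$$
\sum_{I\ \rm well}\iint_{I\times I}|x-y|^b\,d\mu\,d\mu+\sum_{I\ \rm not\ isolated}m_I+\sum_{I\ \rm isolated}m_I\,Q(x_I,r_I,F_I)\lesssim\E\ .
$$
\end{lm}

\begin{proof}
{\it Step 1: the two halves of an interval.}
Let $J$ be an interval of the grid whose halves $J_1,J_2$ have masses $m_1\ge m_2>0$. Put $\Delta_J=\Phi(K_J)-\Phi(K_{J_1})-\Phi(K_{J_2})\ge0$. Since $\Phi(K)-\Phi(K_n)\ge\Phi(K_{n+1})-\Phi(K_n)$, we have
$$
2\E\ge\sum_J\E_J\ ,\qquad\E_J=\int_{\kappa|J|\le1}z|J|^b\Delta_J\,dt\ .
$$
Let $Z=\min\{m_1,b^2|J|^{-b}\}$ and suppose that $m_2\le Z/4$. For $Z/4\le z\le Z/2$ the interval $J$ is narrow and $\lambda_{J_2}\le z\le\lambda_{J_1}$. Lemma \ref{straddle}, applied to $\mu|_J$, gives $\Delta_J\gtrsim m_2$. Thus
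\begin{equation}\label{half}
\E_J\gtrsim m_2Z|J|^b\ .
\end{equation}
If $J$ is contained in a well, then $Z=m_1$, and \eqref{half} also holds when $m_2>m_1/4$. Indeed, in that case $\Delta_J\ge\lambda_J-z\ge cm_1$ for $m_1\le z\le1.1\,m_1$. The first sum in the lemma is at most the sum of $2m_1m_2|J|^b$ over all $J$ contained in wells. So it is $\lesssim\E$.

Let $I$ be a well that is not visible and let $J$ be its parent. Then $m_I|J|^b\le b^2/8$ and $m_J|J|^b>b^2$. Hence $I=J_2$ and $Z|J|^b\ge7b^2/8$, so \eqref{half} gives $m_I\lesssim\E_J$. The total mass of these wells is therefore $\lesssim\E$.

\smallskip
{\it Step 2: wells of different mass.}
Let $\ell(t)$ be the largest $\ell_n$ with $z\ell_n^b\le b^2/32$. Let $\mathcal P(t)$ consist of the wells longer than $\ell(t)$ and of the grid intervals of length $\ell(t)$ outside them. This partition is coarser than the grid at level $\ell(t)$, and $z\ell(t)^b\ge b^2/64$. Hence
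\begin{equation}\label{onelevel}
\int_\R\big(\Phi(K)-\Phi(K_{\mathcal P(t)})\big)\,dt\lesssim\E\ .
\end{equation}
Every well with $m_I\ge z/2$ lies in a narrow interval of $\mathcal P(t)$. A visible well with $z/2\le m_I\le2z$ is itself a narrow interval of $\mathcal P(t)$.

Let $\mathcal I$ be the family of visible wells with $t-1\le t_I\le t$. For each interval $[j/\kappa,(j+1)/\kappa)$ that contains the centre of a well $J$ with $t_J\ge t+1$, choose one such well, and put the interval of $\mathcal P(t)$ containing it into $\mathcal J$. Each member of $\mathcal J$ is chosen at most twice, and the hypotheses of Lemma \ref{straddle} hold. Integrating its conclusion and using \eqref{onelevel}, we obtain
\begin{equation}\label{unequal}
\sum_{I\ \rm visible}m_I\,Q\big(x_I,r_I,\{x_J:\ t_J\ge t_I+2\}\big)\lesssim\E\ .
\end{equation}

\smallskip
{\it Step 3: wells of comparable mass.}
For each $k\in\Z$ let $\mathcal W_k$ be any family of visible wells with $k\le t_I\le k+3$, ordered from left to right. We claim that
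\begin{equation}\label{equal}
\sum_ke^{bk}\sum_{I,J\ {\rm consecutive\ in}\ \mathcal W_k}\la e^k(x_I-x_J)\ra^{-\beta}\lesssim\E\ .
\end{equation}
Fix such a pair and let $k-2\le t\le k+4$. Both wells are then narrow intervals of $\mathcal P(t)$. The functions $a_I=\lambda_I-z$ and $a_J=\lambda_J-z$ decrease in $t$, because the kernel of $K$ is positive and decreasing. By \eqref{g} they have Lipschitz constant $M=Ce^{bk}$. They vanish at points $\tau_I,\tau_J\in[k-\frac12,k+3]$. By \eqref{gamma},
$$
\Gamma_{IJ}\ge\delta:=cb\,e^{bk}\la e^k(x_I-x_J)\ra^{-1-\alpha}\ ,
$$
and we may assume that $\delta\le M$.

Let $\Delta\ge0$ be the right side of \eqref{compress} for the family $\{I,J\}$, and put $a=|a_I|+|a_J|$. Diagonalizing the $2\times2$ matrix, we see that $\Delta\ge\delta-a/2$ always, and that
$$
\Delta=\tfrac12\Big(\sqrt{a^2+4\Gamma_{IJ}^2}-a\Big)\ge\frac{\delta^2}{a+\delta}\qquad\text{if}\quad a_Ia_J\le0\ .
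$$
If $M|\tau_I-\tau_J|\ge\delta/2$, we integrate the second bound between $\tau_I$ and $\tau_J$, where $a\le M|\tau_I-\tau_J|$. Otherwise we integrate the first bound over $|t-\tau_I|\le\delta/4M$, where $a\le\delta$. In both cases $\int\Delta\,dt\ge\delta^2/4M$.

The consecutive pairs in $\mathcal W_k$ form two systems of disjoint pairs. For either system, pinching $\Gamma$ to the pairs shows that the sum of the $\Delta$ is at most the integrand in \eqref{onelevel}. The intervals $[k-2,k+4]$ have bounded overlap, so \eqref{equal} follows.

\smallskip
{\it Step 4: summation.}
Let $I$ be visible but not isolated, and let $J$ be a well that violates the definition. If $t_J\ge t_I+2$, then $I$ contributes at least $\la2R\ra^{-\beta}m_I$ to \eqref{unequal}. Otherwise let $k=\lfloor t_I\rfloor$ and take $\mathcal W_k$ as large as possible. Then $I$ belongs to a consecutive pair of $\mathcal W_k$ at distance at most $2Re^{-k}$, which contributes at least $cR^{-\beta}m_I$ to \eqref{equal}. As $R\lesssim1$, this and Step 1 bound the second sum in the lemma.

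In the third sum, the points $x_J\in F_I$ with $t_J\ge t_I+2$ are covered by \eqref{unequal}. For the others, let $\mathcal W_k$ consist of the isolated wells with $k\le t_I\le k+3$, and let $y_1<y_2<\cdots$ be the numbers $e^kx_I$ for these wells. The remaining contribution is at most $C\sum_ke^{bk}\sum_{i<j}(y_j-y_i)^{-\beta}$. By Jensen's inequality,
$$
\sum_{i<j}(y_j-y_i)^{-\beta}\le\sum_{n\ge1}n^{-\beta}\sum_i(y_{i+1}-y_i)^{-\beta}\ .
$$
Since $y_{i+1}-y_i\ge1$, another application of \eqref{equal} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove \eqref{key}. Let $\nu$ be the restriction of $\mu$ to the isolated wells. By Lemmas \ref{lip} and \ref{gain}, $|\B(\mu)-\B(\nu)|\lesssim\E$.

In each isolated well choose a random point $\xi_I$ with distribution $\mu|_I/m_I$. Then $T^f(\nu)$ is the mean of $T^f(\sum_Im_I\delta_{\xi_I})$. Since $|I|\le r_I$, each of these random measures satisfies the hypothesis of Lemma \ref{dilute}. The convexity of $\Phi$ and Lemmas \ref{dilute} and \ref{gain} give
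$$
\int_\R\Big(\Phi(T^f(\nu))-\sum_I(m_I-z)_+\Big)\,dt\lesssim\sum_Im_I\,Q(x_I,r_I,F_I)\lesssim\E\ ,
$$
where the sums run over the isolated wells.

On the other hand, $\Phi(T^g(\nu))\ge\sum_I(\lambda_I-z)_+$ by pinching. A constant trial function and \eqref{g} show that $\lambda_I\ge m_I-Czm_I^{-1}\iint_{I\times I}|x-y|^b\,d\mu\,d\mu$. Since $\int_{z<m_I}z\,dt=m_I/b$, we obtain
$$
\int_\R\Big(\sum_I(m_I-z)_+-\Phi(T^g(\nu))\Big)\,dt\le\frac Cb\sum_I\iint_{I\times I}|x-y|^b\,d\mu\,d\mu\lesssim\E\ .
$$
Adding the last two estimates gives $\B(\nu)\lesssim\E$, and \eqref{key} follows.
\end{proof}

For the counterexample we use two point masses, as F\"orster and \"Ostensson \cite{FO} do.

\begin{proof}[Proof of Theorem \ref{counter}]
Now let $b=2s-d$, let $G$ be the Green function of $(-\Delta)^s+1$ on $\R^d$, and write $G(x)=L^0_{s,d}\,g(|x|)$. The function $g$ is continuous, tends to zero at infinity, and satisfies $|g(\rho)|<1$ for $\rho>0$. The reduction to \eqref{goal} and the lower semicontinuity hold as before. So it suffices to find a measure that violates \eqref{goal}.

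The function $g$ takes negative values. Otherwise $G$ would be a probability density with $\int G(x)(1-\cos p\cdot x)\,dx=o(|p|^2)$ as $p\to0$, because $s>1$. Fatou's lemma would then give $\int|x|^2G\,dx=0$, which is absurd.

Let $\rho_1$ be the smallest point at which $g$ attains its minimum. The function $\rho^b/(1+g(\rho))$ vanishes at $0$, and at $\rho_1$ it exceeds $v:=\rho_1^b/(1-g(\rho_1))$. So it equals $v$ at some $\rho_2\in(0,\rho_1)$. Let $\mu$ consist of two point masses $v$ at distance one. The eigenvalues $v\kappa^{-b}(1\mp g(\kappa))$ of $K/z$ decrease strictly in $\kappa$, and they equal one at $\kappa=\rho_1$ and $\kappa=\rho_2$, respectively. The left side of \eqref{goal} is therefore
$$
\rho_1^b+\rho_2^b=v\,\big(2+g(\rho_2)-g(\rho_1)\big)>2v=\mu(\R^d)\ .
$$
\end{proof}

\end{document}
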